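# Exact harmonic content of breather-like pulses in a medium with permanent dipole moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The harmonics of breather-like solutions of the reduced Maxwell–Bloch equations with a permanent dipole moment are found without approximations. For any number of interacting pulses, the sum of the even harmonics is an explicit function of the running area of the odd ones. It is unipolar and obeys a sharp bound that does not depend on the intensity. For a single pulse, all spectral lines and the energy share of the even harmonics are obtained in closed form. This share is always below 2/3, and its maximum over the rationally decreasing pulses is 5/8.

## 1. Introduction

In asymmetric quantum wells, oriented polar molecules and Stark-split atoms, a transition can carry a permanent dipole moment (PDM). A light pulse then modulates the transition frequency and acquires even harmonics, including the zeroth one. It is natural to ask how strong these harmonics can become in a pulse that propagates without loss.

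Casperson$^{1}$ pointed out the importance of PDM for few-cycle pulses. Agrotis, Ercolani, Glasgow and Moloney$^{2}$ proved that the reduced Maxwell–Bloch equations with PDM are integrable and constructed Bäcklund transformations for them. Stationary pulses were studied by Maimistov and Caputo$^{3}$, and Elyutin$^{4}$ found numerically a breather of nonzero area. Explicit pulses of this type are due to Sazonov and Ustinov$^{5}$ and Ustinov$^{6}$; for later developments see$^{7,8}$. The same profiles are breathers of the focusing Gardner equation$^{9,10}$, in which setting their stability has been studied$^{11}$.

The closest work is$^{6}$. It shows that the total area of one pulse is opposite in sign to PDM. The spectrum is calculated there to first order in PDM and for a slowly varying envelope, which gives the harmonics 0, 1 and 2. Strong PDM and rationally decreasing pulses are discussed with the help of plots. To our knowledge, these restrictions have not been removed since.

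In this paper we remove them. For any number of pulses, we replace the sign rule for the area by a pointwise identity between the even and odd harmonics, Eq. (14), which holds during collisions too. For one pulse of any duration, we find the whole spectrum, Eqs. (23) and (28), and the energy of the even harmonics, Eq. (25).

## 2. The model and its basic equations

Consider a two-level medium with transition frequency $\omega_0$, transition dipole moment $d$ and PDM $D$, without relaxation or inhomogeneous broadening. We use the variables of$^{6}$: the field $u=dE/\hbar\omega_0$, the retarded time $\tau$ in units of $\omega_0^{-1}$, and the scaled distance $\eta$. The field, coherence $\sigma$ and inversion $\sigma_3$ obey

$$
\partial_\tau\sigma_3=iu(\sigma-\sigma^*),\qquad \partial_\tau\sigma=i(1+2ku)\sigma+2iu\sigma_3,\qquad \partial_\eta u=i(\sigma^*-\sigma), \tag{1}
$$

where $k=D/2d$. Changing the signs of $u,\sigma,k$ preserves (1), so we take $k>0$. Put

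$$
c=\frac1{\sqrt{1+k^2}},\qquad b=kc,\qquad M=bc=\frac{k}{1+k^2},
$$

$$
q=\frac uc+\frac b2,\qquad P=b\,\mathrm{Re}\,\sigma+c\sigma_3,\qquad Q=\mathrm{Im}\,\sigma,\qquad R=c\,\mathrm{Re}\,\sigma-b\sigma_3 .
$$

Then $b^2+c^2=1$, and (1) becomes

$$
P_\tau=-2qQ,\qquad Q_\tau=2qP+cR,\qquad R_\tau=-cQ,\qquad cq_\eta=2Q. \tag{2}
$$

PDM destroys the symmetry $u\to-u$, but a deformed version survives. *Every classical solution of (1) in a rectangle, bounded or not, has a mirror solution $\tilde u$ such that*

$$
u=c\theta_\tau-M\sin^2\theta,\qquad \tilde u=-c\theta_\tau-M\sin^2\theta \tag{3}
$$

*for a real function $\theta$.* Substitutions of this form are known for the modified Korteweg–de Vries (KdV) equation, where they express its Bäcklund transformation$^{12,13}$.

To prove (3), set $Z=P\cos2\theta+Q\sin2\theta$ and

$$
U=cR+bZ,\qquad V=Q\cos2\theta-P\sin2\theta,\qquad W=cZ-bR,
$$

and consider the equations

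$$
\theta_\tau=q-\tfrac b2\cos2\theta,\qquad c\theta_\eta=-2U. \tag{4}
$$

The first of them turns the first three equations of (2) into

$$
U_\tau=-V\cos2\theta-cW\sin2\theta,\qquad V_\tau=U\cos2\theta,\qquad W_\tau=cU\sin2\theta. \tag{5}
$$

Since $Q=V\cos2\theta+(bU+cW)\sin2\theta$, the compatibility condition of (4) is exactly $cq_\eta=2Q$. The right-hand sides of (4) are periodic in $\theta$, so a solution exists throughout the rectangle.

System (5), together with $c\theta_\eta=-2U$, is invariant under $(\theta,U,V,W)\to(-\theta,-U,-V,W)$. Applying this map and undoing the change of variables gives (3). If $u=\sigma=0$ for $\tau\le\tau_0$, we may take $\theta=0$ there, and both pulses enter the medium in the same state.

## 3. Harmonics of exponentially and rationally decreasing pulses

We shall show that, for breather-like pulses, the mirror map is simply a shift of the carrier phase by $\pi$.

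**Interacting pulses.** Choose distinct numbers $p_j=\beta_j+i\alpha_j$, $j=1,\dots,N$, with $\alpha_j,\beta_j>0$. Here $\alpha_j$ is a carrier frequency and $\beta_j$ an inverse duration. Let $\sigma_0$ be the initial inversion, and put

$$
g_j=g_j^0\exp\Bigl(p_j\tau+\frac{4\sigma_0p_j}{1+p_j^2}\,\eta+i\vartheta\Bigr),\qquad p_{j+N}=p_j^*,\qquad g_{j+N}=g_j^* .
$$

The complex constants $g_j^0\ne0$ are arbitrary, and $\vartheta$ is a common carrier phase. With $x_j=(b-ip_j)g_j$ for $j=1,\dots,2N$, the $N$-pulse solution in Hirota's form$^{14}$ is

$$
F=\sum_{J\subset\{1,\dots,2N\}}\ \prod_{j\in J}x_j\prod_{\substack{j,l\in J\\ j<l}}\Bigl(\frac{p_j-p_l}{p_j+p_l}\Bigr)^2, \tag{6}
$$

$$
u=-2c\phi_\tau,\qquad P+iQ=c\bigl(\sigma_0-(\ln F)_{\tau\eta}\bigr),\qquad R=c^2\phi_\eta-b\sigma_0, \tag{7}
$$

where $\phi=\arg F$ and $\phi\to0$ as $\tau\to-\infty$. We first verify that (7) is a regular solution.

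Let $S_\lambda$ multiply each $x_j$ by $(\lambda-p_j)/(\lambda+p_j)$. The polynomial (6) is the KdV multisoliton tau function. For arbitrary complex $x_j\propto e^{p_j\tau}$ it satisfies the differential Fay identity$^{15}$

$$
\partial_\tau\ln\frac{S_\lambda F}{S_{\lambda'}F}=\frac{\lambda-\lambda'}2\Bigl(\frac{F\,S_\lambda S_{\lambda'}F}{S_\lambda F\,S_{\lambda'}F}-1\Bigr). \tag{8}
$$

For $\psi_\lambda=e^{\lambda\tau/2}S_\lambda F/F$ this gives

$$
\partial_\tau^2\psi_\lambda=\bigl(\lambda^2/4-2(\ln F)_{\tau\tau}\bigr)\psi_\lambda,\qquad (\ln F)_{\tau\eta}=\sigma_0(1-\psi_i\psi_{-i}). \tag{9}
$$

The first relation is the term of order $1/\lambda'$ as $\lambda'\to\infty$. The second follows on letting $\lambda'\to\lambda=i$ and applying $S_{-i}=S_i^{-1}$.

Our choice of $x_j$ ensures that $S_{ib}F=F^*$. Thus $\psi_{ib}=\exp(ib\tau/2-2i\phi)$, and (9) yields

$$
2(\ln F)_{\tau\tau}=q^2-\frac{b^2}4-iq_\tau,\qquad q=\frac b2-2\,\mathrm{Im}\frac{F_\tau}F. \tag{10}
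$$

At a real zero of $F$, the residue of $F_\tau/F$ would be real. Then $q$ would be analytic there, while the left-hand side of (10) would have a double pole. Hence $F$ has no real zeros.

The last two equations of (2) are immediate from (7). The first follows by differentiating the real part of (10) in $\eta$. It implies $(\partial_\tau-2iq)(P+iQ)=ih$, where $h=Q_\tau-2qP$.

By (9) and (10), $P+iQ$ is a product of two solutions of $\psi_{\tau\tau}=(iq_\tau-q^2-c^2/4)\psi$. The third-order equation for such a product reads

$$
(\partial_\tau+2iq)\,\partial_\tau\,(\partial_\tau-2iq)(P+iQ)=-c^2(P+iQ)_\tau .
$$

Its imaginary part is $(h-cR)_{\tau\tau}=0$. Since $h-cR\to0$ as $\tau\to-\infty$, the remaining equation of (2) holds as well.

Define $\epsilon_j>0$ and $0<\delta_j<\pi/2$ by

$$
e^{2(\epsilon_j+i\delta_j)}=\frac{\alpha_j-i\beta_j+b}{\alpha_j-i\beta_j-b}. \tag{11}
$$

The area and the energy are then

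$$
\int u\,d\tau=-4c\sum_{j=1}^N\delta_j,\qquad \int u^2d\tau=4c^2\sum_{j=1}^N(\beta_j+b\delta_j). \tag{12}
$$

Indeed, the highest term of (6) shows that $\phi(+\infty)-2\sum\delta_j$ is a multiple of $2\pi$. By continuity, this multiple does not depend on $\vartheta$ or on $b\ge0$. At $b=0$ the shift $\vartheta\to\vartheta+\pi$ conjugates $F$, so the multiple is zero. The energy follows by integrating the real part of (10).

**The relation between even and odd harmonics.** We define the harmonics by the expansion $u=\sum_n u_n(\tau,\eta)e^{in\vartheta}$. This is the usual notion for long pulses, and it remains meaningful when spectral lines overlap. The sums of the even and of the odd harmonics are

$$
u_{\rm e}=\tfrac12[u(\vartheta)+u(\vartheta+\pi)],\qquad u_{\rm o}=\tfrac12[u(\vartheta)-u(\vartheta+\pi)]. \tag{13}
$$

*For every $N$, all pulse parameters and all $\tau,\eta$,*

$$
\boxed{\,u_{\rm e}=-\frac{k}{1+k^2}\,\sin^2\Bigl(\sqrt{1+k^2}\int_{-\infty}^{\tau}u_{\rm o}\,d\tau'\Bigr).} \tag{14}
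$$

To prove this, note that the phase shift by $\pi$ reverses all $x_j$. It therefore replaces $F$ by $\tilde F=S_0F$, and $\tilde F^*=S_{ib}S_0F$. Identity (8) with $\lambda=ib$ and $\lambda'=0$ becomes

$$
\partial_\tau\ln\frac{F^*}{\tilde F}=\frac{ib}2\bigl(e^{-2i\theta}-1\bigr),\qquad \theta=\tilde\phi-\phi,\qquad\tilde\phi=\arg\tilde F .
$$

Its imaginary part gives $(\phi+\tilde\phi)_\tau=b\sin^2\theta$. Since $u_{\rm e}=-c(\phi+\tilde\phi)_\tau$ and $u_{\rm o}=c\theta_\tau$, we obtain (14). For $N=1$, the term of (14) linear in $k$ is the first-order correction found in$^{6}$.

It follows that $-M\le u_{\rm e}\le0$ everywhere. In physical units,

$$
|E_{\rm even}|\le\frac{2\hbar\omega_0|D|}{4d^2+D^2}, \tag{15}
$$

however intense and numerous the pulses are. The right-hand side is largest at $|D|=2|d|$. We show below that the bound is attained.

Also, $\theta$ vanishes at $\tau=\pm\infty$, so $\int u_{\rm e}u_{\rm o}\,d\tau=0$. The energy thus splits exactly into even and odd parts. From $u_{\rm e}^2\le-Mu_{\rm e}$ and (12), the even part is at most $4c^2b\sum\delta_j$ at every distance.

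**A single exponentially decreasing pulse.** Let $N=1$, drop the index, and put $a=\alpha/\beta$. By (11) we can write

$$
x_{1,2}=\frac ia\,e^{z\pm(iY+\epsilon)},\qquad z=X+i\delta,
$$

where $X$ and $Y$ are real and affine in $\tau,\eta$, with $X_\tau=\beta$, $Y_\tau=\alpha$ and $Y_\vartheta=1$. Then

$$
F=\frac{2e^z}{a}\bigl[a\cosh z+i\cos(Y-i\epsilon)\bigr]. \tag{16}
$$

This is the pulse of$^{6}$, whose parameters are $\tilde\Omega=\alpha$ and $\tilde T=1/\beta$.

Write $A=\cosh2\epsilon$ and $B=\cos2\delta$. Equation (11) means $\coth(\epsilon+i\delta)=(\alpha-i\beta)/b$, that is,

$$
r\equiv\frac\alpha b=\frac{\sinh2\epsilon}{A-B},\qquad s\equiv\frac\beta b=\frac{\sin2\delta}{A-B},\qquad m\equiv r^2+s^2=\frac{A+B}{A-B}. \tag{17}
$$

In particular, $\sinh2\epsilon=a\sin2\delta$ and $A^2-B^2=(1+a^2)\sin^22\delta$.

*A single pulse attains the bound (15), for some time and carrier phase, if and only if $\alpha^2-\beta^2\le b^2/2$.* Indeed, $\cos\theta=0$ means $\mathrm{Re}(\tilde FF^*)=0$, or

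$$
a^2(\sinh^2X+\cos^2\delta)=\cos^2Y+\sinh^2\epsilon .
$$

This is solvable exactly when $a\cos\delta\le\cosh\epsilon$. By (17), this condition is equivalent in turn to $\sinh\epsilon\le\sin\delta$, to $A+B\le2$, and to $r^2-s^2\le1/2$.

To separate the harmonics, define $w(X)=\rho+i\gamma$ by

$$
\sinh w=a\cosh z,\qquad \rho>0,\quad|\gamma|<\pi/2,
$$

and put $C=\cosh2\rho$. Eliminating $X$ from the real and imaginary parts gives

$$
(\cos2\gamma-B)(C+B)=A^2-B^2,\qquad |\sinh w|^2=\frac{C^2-A^2}{2(C+B)}. \tag{18}
$$

Hence $\rho>\epsilon$. From $w'=a\sinh z/\cosh w$ and (18) we find

$$
w'^2+a^2=(1+a^2)\tanh^2w,\qquad \gamma'=H\sin2\delta\,\sinh2\rho,\qquad H=\frac{1+a^2}{2(C+B)|\cosh w|^2}. \tag{19}
$$

Thus $\gamma$ increases from $-\delta$ to $\delta$. The moduli $|w'\pm ia|$ have product $H(C^2-A^2)$, and their squares differ by $4a\gamma'$. Therefore

$$
|w'\pm ia|^2=H(\sinh2\rho\pm\sinh2\epsilon)^2. \tag{20}
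$$

The bracket in (16) factorizes as

$$
\tfrac12e^w\bigl(1+ie^{-w+\epsilon+iY}\bigr)\bigl(1+ie^{-w-\epsilon-iY}\bigr). \tag{21}
$$

Expanding its logarithm gives $u=\sum v_n(X)e^{inY}$, where $v_{-n}=v_n^*$ and, for $n\ge0$,

$$
v_n=ic\beta(-i)^n\Bigl[(w'-ia)e^{-n(w-\epsilon)}-(-1)^n(w'^*-ia)e^{-n(w^*+\epsilon)}\Bigr]. \tag{22}
$$

The series converges uniformly and in $L^1$, because $w'$ is bounded and $\rho-\epsilon$ is positive and grows like $|X|$.

**The spectrum.** At a fixed distance, choose the origin of time so that $X=\beta\tau$ and $Y=\alpha\tau+Y_0$. *The transform $\hat u(\nu)=\int e^{-i\nu\tau}u\,d\tau$ is*

$$
\hat u(\nu)=\frac{2c\nu}{\beta}\sum_{n=-\infty}^{\infty}(-i)^{|n|}e^{inY_0}L_{|n|}(\mu_n)\times
\begin{cases}\cosh(n\epsilon-\mu_n\delta),&n\ \text{odd},\\ \sinh(n\epsilon-\mu_n\delta),&n\ \text{even},\end{cases} \tag{23}
$$

*where $\mu_n=(\nu-n\alpha)/\beta$ and*

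$$
L_n(\mu)=\frac{\bigl|\Gamma\bigl(\frac{n+i\mu}2\bigr)\bigr|^2}{2a^n\,\Gamma(n+1)}\;{}_2F_1\Bigl(\frac{n+i\mu}2,\frac{n-i\mu}2;n+1;-\frac1{a^2}\Bigr).
$$

For real $n>0$ we use two tabulated Bessel integrals$^{16}$:

$$
\int_0^\infty e^{-t\sinh w}J_n(t)\frac{dt}t=\frac{e^{-nw}}n,\qquad 2\int_0^\infty K_{i\mu}(at)J_n(t)\frac{dt}t=L_n(\mu). \tag{24}
$$

Shifting the contour within the strip $|\mathrm{Im}\,z|<\pi/2$ gives

$$
\int e^{-at\cosh z-i\mu X}dX=2e^{-\mu\delta}K_{i\mu}(at).
$$

Together with (24) and an integration by parts, this yields

$$
\int(w'-ia)e^{-nw}e^{-i\mu X}dX=-i(\mu+na)e^{-\mu\delta}L_n(\mu).
$$

Replacing $w$ by $w^*$ reverses the sign of $\delta$. Substitution into (22) gives the terms of (23) with $n>0$, and conjugation gives those with $n<0$. As $n\to0^+$, the integrands converge boundedly, so their transforms converge as distributions. This gives the term $n=0$ for $\nu\ne0$. Its value at $\nu=0$ follows by continuity, since $v_0=-2c\beta\gamma'$ is integrable.

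The functions $L_n$ are even and do not involve $k$. At fixed $\alpha$ and $\beta$, PDM therefore multiplies each odd line of the isotropic breather by $c\cosh(n\epsilon-\mu_n\delta)$. For $n>0$ and equal detunings from $n\alpha$, this factor is larger on the red side, which accounts for the asymmetry seen in the plots of$^{6}$. Each even line with $n\ge2$ has an exact zero on its blue side, at $\nu=n(\alpha+\beta\epsilon/\delta)$.

**The energy of the even harmonics.** Let

$$
\mathcal E=\Bigl\langle\int u_{\rm e}^2\,d\tau\Bigr\rangle\Big/\int u^2d\tau ,
$$

where the brackets denote the average over $\vartheta$. For $\sigma_0\ne0$ this is also the average over distance, since $Y-aX$ changes with $\eta$ at the constant rate $-8\sigma_0\alpha|p|^2/|1+p^2|^2$. *For every single exponentially decreasing pulse,*

$$
\boxed{\ \mathcal E=\frac12+\frac{\Delta}{2(s+\delta)},\qquad \Delta=(3r^2-s^2)\,\delta-4rm\chi\ } \tag{25}
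$$

*where*

$$
\cot2\delta=\frac{m-1}{2s},\qquad \chi=\arctan(\tanh\epsilon\tan\delta)=\delta-\arctan\frac s{m+r}.
$$

Both expressions for $\chi$ equal $\arg\cosh(\epsilon+i\delta)$.

To prove (25), we apply Parseval's identity, $\langle u_{\rm e}^2-u_{\rm o}^2\rangle=\sum(-1)^n|v_n|^2$. By (22), this sum consists of geometric series and equals

$$
c^2\beta^2\Bigl\{|w'-ia|^2\tanh(\rho-\epsilon)+|w'+ia|^2\tanh(\rho+\epsilon)-2\,\mathrm{Re}\bigl[(w'^2+a^2)\coth w\bigr]\Bigr\}.
$$

Insert (19), (20) and $\tanh(\rho\pm\epsilon)=(\sinh2\rho\pm\sinh2\epsilon)/(C+A)$. The result is

$$
\langle u_{\rm e}^2-u_{\rm o}^2\rangle=\frac{2c^2\beta^2\gamma'}{\sin2\delta}\Bigl[\frac{4\sinh^22\epsilon}{C+A}-A-B\Bigr]. \tag{26}
$$

We take $\gamma$ as the integration variable. Equation (18) and an elementary integration give

$$
\frac1{C+A}=\frac1{A-B}\Bigl(1-\frac{A+B}{A+\cos2\gamma}\Bigr),\qquad \int_{-\delta}^{\delta}\frac{d\gamma}{A+\cos2\gamma}=\frac{2\chi}{\sinh2\epsilon}.
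$$

By (17), the integral of (26) over $\tau$ is then $4c^2b\Delta$. The total energy (12) is $4c^2b(s+\delta)$, and (25) follows.

For weak PDM, (25) reduces to

$$
\mathcal E=\frac{2b^2\beta^2(3\alpha^2+\beta^2)}{3(\alpha^2+\beta^2)^3}+O(b^4).
$$

When $\beta\ll\alpha$, the share grows as the pulse is shortened or its frequency is lowered, in agreement with the trend found in$^{6}$. This growth does not continue indefinitely: *one has $\mathcal E<1/2$ if $\alpha^2+\beta^2\ge b^2$, and $\mathcal E<2/3$ for all parameters.*

Concavity of the arctangent gives $\chi>\delta\tanh\epsilon$. Hence, by (17),

$$
\frac\Delta\delta<\frac{4(A-1)(1-B)}{(A-B)^2}-m\le1-m .
$$

This proves the first claim, and the second for $m\ge2/3$. If $s^2\ge3r^2$, then $\Delta<0$.

It remains to treat $m<2/3$ with $s^2<3r^2$. In this region $s^2<1/2$, and so

$$
1+4r<4.27,\qquad \frac s{1+4r}<0.27,\qquad \delta>\tfrac12\bigl(\pi-\arctan3\sqrt2\bigr)>0.9 .
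$$

With $\xi=r-\frac12$, we can rewrite $\Delta$ as

$$
\Delta=\Bigl[\tfrac14-(1+4r)(\xi^2+s^2)\Bigr]\delta+4rm\arctan\frac s{m+r}. \tag{27}
$$

The last term is less than $(m+r)s$. Moreover,

$$
m+r-\tfrac14=\xi^2+s^2+\tfrac12+2\xi,\qquad \tfrac12+2\xi\le(1+4r)\bigl(\tfrac16+\tfrac49\xi\bigr).
$$

Consequently,

$$
\frac{\Delta-(s+\delta)/4}{1+4r}<\frac s6+\frac49\xi s-0.63(\xi^2+s^2)\le\frac s6-0.55s^2<0.013 .
$$

Thus $\Delta-(s+\delta)/4<0.056<\delta/12$, which gives $\mathcal E<2/3$.

The constant 2/3 cannot be lowered to 5/8. At $r=1/2$, Eq. (27) gives $\Delta-(s+\delta)/4=5s/12+O(s^2)$, so $\mathcal E>5/8$ for small $s>0$.

**Rationally decreasing pulses.** Let $\beta\to0$ with $0<r<1$ fixed. Then $\delta,\chi\to\pi/2$ and $\tanh\epsilon\to r$, and the bracket in (16) tends to

$$
\ell+i\alpha\tau+i\cos(Y-i\epsilon),\qquad \ell=\sinh\epsilon\cosh\epsilon=\frac r{1-r^2}.
$$

This is the rational pulse of$^{6}$, with $r=\cos\varphi$ in the notation of that paper. The real part $\ell-\sinh\epsilon\sin Y$ is positive. The fields therefore converge locally uniformly, and $-M\le u_{\rm e}\le0$ persists.

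Factorization (21) now holds with $\sinh w=\ell+i\alpha\tau$, so the first formula in (24) is already a Fourier integral in $\tau$. For $n=0$ we use $1/\cosh w=\int_0^\infty e^{-t\sinh w}J_0(t)\,dt$ instead. Reading off the transforms gives, in $L^2$,

$$
\hat u(\nu)=\frac{2\pi c\nu}{\alpha}\sum_{n=-\infty}^{\infty}(-i)^ne^{inY_0}\,\frac{J_n(t_n)}{t_n}\,e^{\,n\epsilon\,\mathrm{sgn}\,t_n-\ell|t_n|},\qquad t_n=n-\frac\nu\alpha . \tag{28}
$$

The fundamental line thus drops discontinuously at $\nu=\alpha$, by the factor $(1+r)/(1-r)$. Every line with $n\ge2$ vanishes at its nominal frequency $n\alpha$.

The argument of the limiting bracket runs from $-\pi/2$ to $\pi/2$, so the area is $-2\pi c$. Equation (10) then gives the energy $2\pi c^2b$, which is the limit of (12). Hence the fields converge in $L^2$ for each carrier phase, and we may pass to the limit in (25):

$$
\mathcal E=\frac{1+3r^2-4r^3}2=\frac58-\frac{(1+4r)(2r-1)^2}8 .
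$$

*The largest share among the rational pulses is therefore 5/8. It is reached at the carrier frequency $\alpha=k/(2\sqrt{1+k^2})$, and its value does not depend on PDM.*

## 4. Conclusion

For any number of breather-like pulses, a shift of the carrier phase by $\pi$ acts as a Bäcklund transformation. This makes the even harmonics an explicit function of the running area of the odd ones. Their sum never takes the sign of PDM, and its magnitude never exceeds the sharp limit $2\hbar\omega_0|D|/(4d^2+D^2)$.

For one pulse we have found all spectral lines and the mean energy share of the even harmonics, with no restriction on PDM, duration or carrier frequency. The maximal share is exactly 5/8 for rational pulses. For exponentially decreasing pulses, the supremum of the elementary function (25) is greater than 5/8 and at most 2/3. The harmonic identities concern the pulse profiles at a fixed distance, so they also apply, after rescaling, to breathers of the focusing Gardner equation.

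## References

1. L. W. Casperson, Phys. Rev. A **57**, 609 (1998).
2. M. Agrotis, N. M. Ercolani, S. A. Glasgow and J. V. Moloney, Physica D **138**, 134 (2000).
3. A. I. Maimistov and J.-G. Caputo, Opt. Spectrosc. **94**, 245 (2003).
4. S. O. Elyutin, JETP **101**, 11 (2005).
5. S. V. Sazonov and N. V. Ustinov, Quantum Electron. **35**, 701 (2005).
6. N. V. Ustinov, arXiv:nlin/0512056; Proc. SPIE **6181**, 61810P (2006).
7. S. V. Sazonov and N. V. Ustinov, JETP **103**, 561 (2006).
8. A. A. Zabolotskii, Eur. Phys. J. Special Topics **173**, 193 (2009).
9. D. Pelinovsky and R. Grimshaw, Phys. Lett. A **229**, 165 (1997).
10. R. Grimshaw, A. Slunyaev and E. Pelinovsky, Chaos **20**, 013102 (2010).
11. M. A. Alejo, arXiv:1705.04206; M. A. Alejo and E. Cardoso, arXiv:1901.10409.
12. M. Wadati, J. Phys. Soc. Jpn. **36**, 1498 (1974).
13. B. A. Kupershmidt, J. Math. Phys. **22**, 449 (1981).
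14. R. Hirota, Phys. Rev. Lett. **27**, 1192 (1971); J. Phys. Soc. Jpn. **33**, 1456 (1972).
15. M. Adler and P. van Moerbeke, Commun. Math. Phys. **147**, 25 (1992); see also K. Takasaki, arXiv:0710.5356, Sec. 2.2.
16. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formulas 6.623.3 and 6.576.3.
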